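\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{claim}{\bf Claim}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\Z{{\mathbb Z}}
\def\Ad{{\rm Ad}}
\def\Inn{{\rm Inn}}
\def\p{{\mathfrak p}}
\def\q{{\mathfrak q}}
\def\m{{\mathfrak m}}
\def\fc{{\mathfrak c}}
\def\fe{{\mathfrak e}}

\begin{document}

\title[Locally compact and pro-Lie Polish groups]{On equivalence relations induced by locally compact and pro-Lie Polish groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a Polish group $G$, write $E(G)$ for the coset relation of the group of convergent sequences in $G^\omega$, and $G_0$ for the identity component. Ding and Zheng proved that, for locally compact abelian Polish groups, $E(G)\le_BE(H)$ yields a continuous homomorphism $G_0\to H_0$ with non-archimedean kernel. They asked whether the converse holds.

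We prove the converse whenever $G_0$ is nontrivial, and we extend their theorem to every Polish group $G$ and every locally compact Polish group $H$. When $H$ is a TSI pro-Lie group, for instance a compact group, we determine all Polish groups $G$ with $E(G)\le_BE(H)$. The Heisenberg group shows that the converse fails for general connected Lie groups.
\end{abstract}
\maketitle

\section{Introduction}

Let $E$ and $F$ be equivalence relations on Polish spaces. We write $E\le_BF$ if some Borel map $\theta$ satisfies $xEy\Leftrightarrow\theta(x)F\theta(y)$ for all $x,y$. Bireducibility and strict reducibility are written $\sim_B$ and $<_B$. Our general references are \cite{gao,kechris}.

Ding and Zheng \cite{DZ} attached to each Polish group $G$ the relation on $G^\omega$ given by
$$xE(G)y\iff (x(n)y(n)^{-1})_n\mbox{ converges in }G,$$
and studied how much of $G$ can be recovered from it. Let $G_0$ be the identity component of $G$. The group $G$ is {\it non-archimedean} if its open subgroups form a base at the identity. It is {\it TSI} if it has a compatible two-sided invariant metric. It is {\it pro-Lie} if every identity neighborhood contains a closed normal subgroup with Lie quotient. Abelian groups and compact groups are TSI, and locally compact TSI groups are pro-Lie \cite[Theorem 3.6]{HMS}.

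The main theorem of \cite{DZlca} says that, for locally compact abelian $G$ and $H$, a Borel reduction of $E(G)$ to $E(H)$ yields a continuous homomorphism $G_0\to H_0$ with non-archimedean kernel. That paper proves the converse for compact connected $G$. It asks whether the converse holds in general, and whether $E(G)\sim_BE(G_0)$ when $G$ is not non-archimedean. For TSI pro-Lie $H$, criteria for $E(G)\le_BE(H)$ were later found when $G$ is locally compact, TSI and connected \cite[Theorem 1.7]{DZtsi}, and when $G$ is locally compact and TSI with $G_0$ open \cite[Theorem 1.1]{Zh}. These results do not cover groups whose identity component is not open. We settle both questions.

\begin{theorem}\label{lca}
Let $G$ be a locally compact abelian Polish group with $G_0$ nontrivial, and let $H$ be a locally compact Polish group. Then $E(G)\le_BE(H)$ iff there is a continuous homomorphism $S:G_0\to H_0$ with non-archimedean kernel. In particular, $E(G)\sim_BE(G_0)$.
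\end{theorem}

For nonabelian groups the action of $G$ on $G_0$ matters. Put $\iota_u(g)=ugu^{-1}$ and $\Inn(U)=\{\iota_u:u\in U\}$. We say that a homomorphism $S:G_0\to H_0$ {\it respects conjugation} if the following hold, with closures taken under pointwise convergence on $G_0$:
\begin{enumerate}
\item[(C1)] $S\,\Inn(G)\subseteq\overline{\Inn(H)S}$;
\item[(C2)] for every open subgroup $W$ of $H$ there is an open subgroup $U$ of $G$ with $S\,\Inn(U)\subseteq\overline{\Inn(W)S}$.
\end{enumerate}
Both conditions are automatic if $G$ is abelian or connected. Condition (C1) is due to Zheng \cite{Zh}. Condition (C2) is automatic when $G_0$ is open, but it cannot be omitted in general (Example~\ref{C2}).

The necessary condition holds with no assumption on $G$.

\begin{theorem}\label{nec}
Let $G$ be any Polish group, and let $H$ be a Polish group that is locally compact or pro-Lie. If $E(G)\le_BE(H)$, then there is a continuous homomorphism $S:G_0\to H_0$ that has non-archimedean kernel and respects conjugation.
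\end{theorem}

For TSI groups, a homomorphism with non-archimedean kernel was obtained in \cite[Theorem 1.4]{DZtsi}. Our proof is different. It studies the cocycle of a reduction at a generic point and needs no two-sided invariant metric. It also covers all the targets allowed there (Definition~\ref{adm}).

For TSI pro-Lie targets we obtain a complete answer.

\begin{theorem}[Rigid Theorem]\label{rigid}
Let $H$ be a TSI pro-Lie Polish group, and let $G$ be any Polish group that is not non-archimedean. Then $E(G)\le_BE(H)$ iff $G$ is TSI and pro-Lie, and there is a continuous homomorphism $S:G_0\to H_0$ that has non-archimedean kernel and respects conjugation.
\end{theorem}

The case of non-archimedean $G$ follows from known results (Remark~\ref{nonarch}). So the order $\le_B$ is now determined on all compact metrizable groups, and on all locally compact TSI Polish groups.

Part (2) of the next corollary answers the question that ends Section~4 of \cite{DZtsi}. Here $E_0$ is eventual equality on $2^\omega$, and $\T$ is the circle group.

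\begin{corollary}\label{cor}
\begin{enumerate}
\item An abelian Polish group $G$ is pro-Lie iff $E(G)\le_BE(\T^\omega)$.
\item For every Polish group $G$, we have $E(G)<_BE(\R)$ iff $E(G)\le_BE_0^\omega$.
\item Connected, simply connected Lie groups $G,H$ are isomorphic iff $E(G)\sim_BE(H)$.
\end{enumerate}
\end{corollary}

One would like the converse of Theorem~\ref{nec} to hold at least for all connected locally compact groups. It does not.

\begin{theorem}\label{heis}
Let $G$ be the real three-dimensional Heisenberg group and $Z$ an infinite cyclic central subgroup. Then $E(G)\not\le_BE(G/Z)$, although the quotient map has discrete kernel and respects conjugation.
\end{theorem}

We do not obtain a criterion for arbitrary non-TSI locally compact groups.

{\bf Notation convention:} All identity elements are written $1$. Each group carries a compatible right-invariant metric $d$, and $|g|=d(g,1)$. For a sequence $z$ we put $\|z\|=\sup_n|z(n)|$. The subgroup generated by $V$ is $\langle V\rangle$. Lie groups are second countable and may be disconnected or discrete.

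Section 2 contains the proof of Theorem~\ref{nec}. In Section 3 we construct reductions between TSI pro-Lie groups. In Section 4 we prove Theorems~\ref{lca} and~\ref{rigid} and Corollary~\ref{cor}. Section 5 contains Theorem~\ref{heis} and two further examples.

\section{From reductions to homomorphisms}

Following \cite{DZtsi}, a Polish group is {\it strongly NSS} if it has an identity neighborhood $O$ with this property: if $(h_n)$ is a sequence and $h_{n_0}\cdots h_{n_p}\in O$ for all $n_0<\dots<n_p$, then $h_n\to1$. A group is {\it CLI} if it has a compatible complete left-invariant (equivalently, right-invariant) metric. Lie groups are CLI and strongly NSS \cite[Proposition 5.2]{DZtsi}.

\begin{definition}\label{adm}
A Polish group $H$ is {\it admissible} if some open subgroup $H'$ is isomorphic to a closed subgroup of a countable product of CLI strongly NSS Polish groups.
\end{definition}

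Pro-Lie Polish groups are admissible. So are locally compact Polish groups, since they have open pro-Lie subgroups by the Gleason--Yamabe theorem \cite{MZ}.

In this section $G$ is a Polish group, $H$ is admissible, and $\theta$ is a Borel reduction of $E(G)$ to $E(H)$. Taking finite products of factors, we fix CLI strongly NSS groups $Q_k$ and continuous homomorphisms $q_k:H'\to Q_k$ and $q_{kl}:Q_l\to Q_k$ ($k\le l$). They satisfy $q_k=q_{kl}q_l$, and $(q_k)_k$ embeds $H'$ as a closed subgroup of $\prod_kQ_k$. The metric on $Q_k$ is taken complete.

The group $c(G)$ of convergent sequences is Polish under uniform convergence \cite[Theorem 3.2]{DZ}. For $\gamma\in c(G)$ and $x\in G^\omega$, put
$$\alpha(\gamma,x)=\theta(\gamma x)\theta(x)^{-1}\in c(H),\qquad\beta(\gamma,x)=\lim_n\alpha(\gamma,x)(n)\in H.$$
These are Borel maps, and
\begin{equation}\label{cocycle}
\alpha(\gamma\eta,x)=\alpha(\gamma,\eta x)\alpha(\eta,x),\qquad\beta(\gamma\eta,x)=\beta(\gamma,\eta x)\beta(\eta,x).
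\end{equation}

Fix a countable dense subgroup $\Gamma$ of $G$ with $\Gamma\cap G_0$ dense in $G_0$. By density, $\Gamma\cap\langle V\rangle=\bigcup_m(\Gamma\cap V)^m$ for every symmetric open identity neighborhood $V$. Let $\Lambda\subseteq c(G)$ be the countable group of eventually constant sequences in $\Gamma$, with the subspace topology. Let $\Lambda_N$ consist of those $\lambda\in\Lambda$ that equal $1$ below $N$. The {\it support} of $\lambda$ is $\{n:\lambda(n)\ne1\}$. For $g\in\Gamma$, let $g^{[N]}$ be the sequence equal to $1$ below $N$ and to $g$ from $N$ on.

We begin with a standard category argument, of the kind used in turbulence theory \cite{hjorth}.

\begin{lemma}\label{generic}
There is a $\Lambda$-invariant dense $G_\delta$ set $C\subseteq G^\omega$ such that $\theta|C$ and $\alpha|(\Lambda\times C)$ are continuous.
\end{lemma}

\begin{proof}
Let $\alpha$ be continuous on a comeager set $D\subseteq c(G)\times G^\omega$. By the Kuratowski--Ulam theorem, there is a $\Lambda$-invariant dense $G_\delta$ set $C$ such that $\theta|C$ is continuous and $\{\eta:(\eta,x)\in D\}$ is comeager for each $x\in C$.

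Suppose $(\lambda_i,x_i)\to(\lambda,x)$ in $\Lambda\times C$. Choose $\eta$ such that $D$ contains $(\eta\lambda,x)$, $(\eta,\lambda x)$, and all $(\eta\lambda_i,x_i)$, $(\eta,\lambda_ix_i)$. Then
$$\alpha(\lambda_i,x_i)=\alpha(\eta,\lambda_ix_i)^{-1}\alpha(\eta\lambda_i,x_i)\to\alpha(\lambda,x).\qedhere$$
\end{proof}

Fix $x\in C$. Every neighborhood of $x$ contains some $\Lambda_Nx$, so Lemma~\ref{generic} gives two facts.
\begin{enumerate}
\item[(A)] If $\mu_i\in\Lambda_{N_i}$ and $N_i\to\infty$, then $\theta(\mu_ix)\to\theta(x)$, and $\alpha(\lambda,\mu_ix)\to\alpha(\lambda,x)$ in $c(H)$ for each $\lambda\in\Lambda$.
\item[(B)] For each $\varepsilon>0$ there are $N$ and a symmetric open identity neighborhood $V$ in $G$ such that $\|\alpha(\lambda,\mu x)\|<\varepsilon$ whenever $\lambda\in\Lambda$ has values in $V$ and $\mu\in\Lambda_N$.
\end{enumerate}

The next lemma says that, far out, $\beta(\lambda,x)$ essentially depends only on the limit of $\lambda$.

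\begin{lemma}\label{psi}
For each $k$ there are an open subgroup $U_k$ of $G$ and a continuous homomorphism $\psi_k:U_k\to Q_k$ with the following property. For every finite $A\subseteq\Gamma\cap U_k$ and $\varepsilon>0$ there is $N$ such that each $\lambda\in\Lambda_N$ with values in $A\cup\{1\}$ satisfies
$$\beta(\lambda,x)\in H',\qquad d\big(q_k\beta(\lambda,x),\psi_k(\lim\lambda)\big)<\varepsilon.$$
\end{lemma}

\begin{proof}
Choose $r>0$ so that the ball of radius $3r$ witnesses that $Q_k$ is strongly NSS. By (B), choose $V$ and $N_0$ so that $\beta(\lambda,\mu x)\in H'$ and $|q_k\beta(\lambda,\mu x)|<r$ whenever $\lambda$ has values in $V$ and $\mu\in\Lambda_{N_0}$. Put $U_k=\langle V\rangle$ and $\Delta=\Gamma\cap V$.

Any $\lambda\in\Lambda_{N_0}$ with values in $U_k$ is a product of members of $\Lambda_{N_0}$ with values in $\Delta$. So by \eqref{cocycle}, $b(\lambda,\mu)=q_k\beta(\lambda,\mu x)$ is defined for such $\lambda$ and all $\mu\in\Lambda_{N_0}$. Write $b(\lambda)=b(\lambda,1)$. For $N\ge N_0$, let $e_m(N)$ be the supremum of $|b(\lambda)|$ over all finitely supported $\lambda\in\Lambda_N$ with values in $\Delta^m$.

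\begin{claim}
$\lim_Ne_m(N)=0$ for every $m$.
\end{claim}

\begin{proof}
This is clear for $m=0$. Assume it for $m$. By \eqref{cocycle} we have $e_{m+1}(N)\le r+e_m(N)$, so $e_{m+1}(N_1)<2r$ for some $N_1$.

Suppose that $e_{m+1}(N)>\varepsilon>0$ for all $N$. Using (A), choose recursively $\lambda_i\in\Lambda_{N_1}$ with successive finite supports and values in $\Delta^{m+1}$, such that $|b(\lambda_i)|>\varepsilon$ and
$$d(b(\mu,\lambda_i),b(\mu))<2^{-i-1}r$$
for every product $\mu$ of distinct members of $\lambda_0,\dots,\lambda_{i-1}$. We have $b(\mu\lambda_i)=b(\mu,\lambda_i)b(\lambda_i)$, and $d$ is right-invariant. So induction on $p$ gives
$$d\big(b(\lambda_{i_0}\cdots\lambda_{i_p}),\,b(\lambda_{i_0})\cdots b(\lambda_{i_p})\big)<r\qquad(i_0<\dots<i_p).$$
The supports are disjoint, so $\lambda_{i_0}\cdots\lambda_{i_p}$ still has values in $\Delta^{m+1}$. Hence $|b(\lambda_{i_0})\cdots b(\lambda_{i_p})|<3r$. The choice of $r$ forces $b(\lambda_i)\to1$, a contradiction.
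\end{proof}

Let $\lambda,\mu\in\Lambda_N$ have values in $\Delta^m$ and the same limit. Then $\nu=\lambda\mu^{-1}$ is finitely supported. Let $\mu_M$ agree with $\mu$ below $M$ and equal $1$ from $M$ on. By Lemma~\ref{generic},
$$b(\lambda)b(\mu)^{-1}=b(\nu,\mu)=\lim_Mb(\nu,\mu_M)=\lim_Mb(\nu\mu_M)b(\mu_M)^{-1}.$$
Thus $d(b(\lambda),b(\mu))\le2e_{3m}(N)$. It follows that $\psi_k(g)=\lim_Nb(g^{[N]})$ exists for $g\in\Gamma\cap U_k$, and that the estimate in the lemma holds.

For $g,h\in\Gamma\cap U_k$, fact (A) gives
$$\lim_Mb(g^{[N]}h^{[M]})=\lim_Mb(g^{[N]},h^{[M]})\,b(h^{[M]})=b(g^{[N]})\psi_k(h).$$
For $M\ge N$, the sequence $g^{[N]}h^{[M]}$ lies in $\Lambda_N$, has values in $\{1,g,gh\}$, and has limit $gh$. Letting $N\to\infty$, we get $\psi_k(gh)=\psi_k(g)\psi_k(h)$. By (B), $\psi_k$ is continuous, so it extends to $U_k$.
\end{proof}

We may assume $U_{k+1}\subseteq U_k$. By density, $q_{kl}\psi_l=\psi_k$ on $U_l$. Every $U_k$ contains $G_0$, and $H'$ is closed in $\prod_kQ_k$. So there is a continuous homomorphism $S_x:G_0\to H_0$ such that $q_kS_x=\psi_k|G_0$ for all $k$, and
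\begin{equation}\label{S}
S_x(g)=\lim_N\beta(g^{[N]},x)\qquad(g\in\Gamma\cap G_0).
\end{equation}

We now use that $\theta$ sends inequivalent points to inequivalent points.

\begin{lemma}\label{sep}
For every $\delta>0$ there are $\varepsilon>0$ and $N$ such that $\|\alpha(\lambda,x)\|>\varepsilon$ for each finitely supported $\lambda\in\Lambda_N$ with $\|\lambda\|>\delta$.
\end{lemma}

\begin{proof}
Suppose this fails for $\delta$. Write $C=\bigcap_iO_i$ with $O_i$ open, and fix a compatible complete metric $\rho$ on $c(H)$. Put $\mu_0=1$. Given a finitely supported $\mu_i\in\Lambda$, we choose $N_i$ and a finitely supported $\lambda_i\in\Lambda_{N_i}$ with $\|\lambda_i\|>\delta$, and put $\mu_{i+1}=\mu_i\lambda_i$. We require that:
\begin{enumerate}
\item $N_i-1$ lies beyond the support of $\mu_i$;
\item every sequence agreeing with $\mu_ix$ below $N_i$ is in $O_i$;
\item $\rho(\alpha(\mu_{i+1},x),\alpha(\mu_i,x))<2^{-i}$.
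\end{enumerate}
To achieve (3), note that $\alpha(\mu_{i+1},x)=\alpha(\mu_i,\lambda_ix)\alpha(\lambda_i,x)$. By (A), it suffices to take $N_i$ large and $\|\alpha(\lambda_i,x)\|$ small.

Let $\gamma$ be the pointwise limit of the $\mu_i$. Then $\gamma x\in C$, so
$$\theta(\gamma x)\theta(x)^{-1}=\lim_i\alpha(\mu_i,x)\in c(H).$$
But $\gamma$ diverges, since $\gamma(n)=1$ infinitely often and $|\gamma(n)|>\delta$ infinitely often. This is impossible for a reduction.
\end{proof}

\begin{lemma}\label{chain}
For every $\delta>0$ there are $k$, a symmetric open identity neighborhood $V\subseteq U_k$, and an open identity neighborhood $O\subseteq Q_k$ with the following property. If $1=g_0,g_1,\dots,g_p$ satisfy $g_jg_{j-1}^{-1}\in V$ and $\psi_k(g_j)\in O$ for $1\le j\le p$, then $|g_p|\le\delta$.
\end{lemma}

\begin{proof}
Take $\varepsilon$ and $N$ from Lemma~\ref{sep}. Choose $k$ and $O$ so that $|h|<\varepsilon/2$ for all $h\in q_k^{-1}(O)$. Choose $V\subseteq U_k$ and enlarge $N$ so that (B) holds for $\varepsilon/2$.

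Suppose that some $g_0,\dots,g_p$ as in the statement has $|g_p|>\delta$. All the conditions are open, so we may assume $g_j\in\Gamma$. Put $g_{p+j}=g_{p-j}$ for $j\le p$. By Lemma~\ref{psi}, after enlarging $N$ we have $|\beta(\lambda,x)|<\varepsilon/2$ for every $\lambda\in\Lambda_N$ with values among the $g_j$.

We shall choose $N\le N_1<\dots<N_{2p}$. Put
$$\lambda_0=1,\qquad\lambda_j=(g_jg_{j-1}^{-1})^{[N_j]}\lambda_{j-1},\qquad z_j=\alpha(\lambda_j,x).$$
The values of $\lambda_j$ are $g_0,\dots,g_j$. We arrange inductively that $|z_j(n)|<\varepsilon$ for all $n$.

Given $\lambda_{j-1}$, choose $m$ such that $|z_{j-1}(n)|<\varepsilon/2$ for $n\ge m$. Whatever $N_j$ is, (B) and \eqref{cocycle} give $\|z_jz_{j-1}^{-1}\|<\varepsilon/2$. So $|z_j(n)|<\varepsilon$ for $n\ge m$. For each $n<m$, continuity of $\theta|C$ gives $z_j(n)\to z_{j-1}(n)$ as $N_j\to\infty$. Hence any large $N_j$ works.

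Now $\lambda_{2p}$ is finitely supported, $\|\lambda_{2p}\|>\delta$ and $\|z_{2p}\|\le\varepsilon$. This contradicts Lemma~\ref{sep}.
\end{proof}

The following theorem contains Theorem~\ref{nec}.

\begin{theorem}\label{admissible}
Let $G$ be a Polish group and $H$ an admissible Polish group. If $E(G)\le_BE(H)$, then there is a continuous homomorphism $S:G_0\to H_0$ that has non-archimedean kernel and respects conjugation.
\end{theorem}

\begin{proof}
For $g\in\Gamma\cap G_0$, the map $y\mapsto S_y(g)$ is Borel on $C$ by \eqref{S}. Choose $x$ in a $\Lambda$-invariant comeager subset of $C$ on which all these maps are continuous, and put $S=S_x$.

Given $\delta$, take $V$ from Lemma~\ref{chain}. Then $\langle V\cap\ker S\rangle$ is an open subgroup of $\ker S$ inside the closed $\delta$-ball. So $\ker S$ is non-archimedean.

Let $u\in\Gamma$ and $h_N=\beta(u^{[N]},x)$. For $g\in\Gamma\cap G_0$ and $M\ge N$ we have $u^{[N]}g^{[M]}=(ugu^{-1})^{[M]}u^{[N]}$, and so
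$$\beta(u^{[N]},g^{[M]}x)\,\beta(g^{[M]},x)=\beta((ugu^{-1})^{[M]},u^{[N]}x)\,h_N.$$
Letting $M\to\infty$ and using density, we get $\iota_{h_N}S=S_{u^{[N]}x}\,\iota_u$ on $G_0$. By (B), the homomorphisms $S_{u^{[N]}x}$ are equicontinuous. By the choice of $x$, they converge to $S$ on $\Gamma\cap G_0$, hence on $G_0$. Thus $\iota_{h_N}S\to S\iota_u$ pointwise. Since $\Gamma$ is dense, (C1) follows.

Finally, let $W$ be an open subgroup of $H$. Take $V$ from (B) for a ball contained in $W$, and put $U=\langle V\rangle$. If $u\in\Gamma\cap U$, then $h_N\in W$ for large $N$ by \eqref{cocycle}. This gives (C2).
\end{proof}

\section{TSI pro-Lie groups}

Let $G$ be a pro-Lie Polish group. Since Lie groups have no small subgroups, there are closed normal subgroups $G=K_0\supseteq K_1\supseteq\cdots$ such that each $P_k=G/K_k$ is Lie and each identity neighborhood contains some $K_k$. Then $G=\varprojlim P_k$. Write $p_k:G\to P_k$ and $p_{kl}:P_l\to P_k$ for the projections, and $\p_k$ for the Lie algebra of $P_k$.

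A {\it thread} is a sequence $\xi_k\in\p_k$ with $dp_{kl}\xi_l=\xi_k$ for $k\le l$. It defines a one-parameter subgroup $t\mapsto(\exp t\xi_k)_k$ of $G$. Each $dp_{kl}$ is onto, so every vector of $\p_k$ lies on a thread. Hence $p_k(G_0)=(P_k)_0$, and $G$ has a nontrivial one-parameter subgroup unless it is non-archimedean. The groups $\widetilde K_k=K_kG_0$ are open and normal, and their intersection is $G_0$.

Decreasing sequences of finite-dimensional spaces stabilize. This gives the following fact.
\begin{enumerate}
\item[(ML)] Let $F_k\subseteq\p_k$ be subspaces with $dp_{kl}(F_l)\subseteq F_k$ for $k\le l$. Then for each $k$ there is $l\ge k$ such that every vector of $dp_{kl}(F_l)$ lies on a thread in $\prod_iF_i$.
\end{enumerate}

If $G$ is TSI, then $\Ad(P_k)$ is bounded, so it preserves an inner product on $\p_k$. We use the corresponding two-sided invariant Riemannian metric on $(P_k)_0$. Each $g\in(P_k)_0$ equals $\exp\xi$ for some $\xi$ with $|\xi|=|g|$, and $d(\exp\xi,\exp\eta)\le|\xi-\eta|$ for all $\xi,\eta$.

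For the rest of this section, $G$ and $H$ are TSI pro-Lie Polish groups with two-sided invariant metrics, and $S:G_0\to H_0$ is a continuous homomorphism that has non-archimedean kernel and respects conjugation. The objects for $H$ are denoted $L_k,\widetilde L_k,Q_k,q_k,q_{kl},\q_k$.

Call a continuous homomorphism $T:G_0\to H_0$ {\it adapted} if $T(G_0\cap K_k)\subseteq L_k$ for all $k$. It then induces homomorphisms $(P_k)_0\to(Q_k)_0$, whose differentials we denote by $D_kT:\p_k\to\q_k$. For adapted $T,T'$ we have
\begin{gather}
d(q_kT(g),q_kT'(g))\le\|D_kT-D_kT'\|\,|p_k(g)|,\label{lip}\\
D_k(\iota_hT\iota_u)=\Ad(q_kh)\,D_kT\,\Ad(p_ku),\qquad D_kT\,dp_{kl}=dq_{kl}\,D_lT.\label{diff}
\end{gather}
Using (C1), (C2) and the fact that $Q_k$ has no small subgroups, we pass to a subsequence of $(K_k)$, keeping $K_0=G$, so that $S$ is adapted and
\begin{equation}\label{level}
S\,\Inn(\widetilde K_k)\subseteq\overline{\Inn(\widetilde L_k)S}\qquad\mbox{for all }k.
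\end{equation}

Let $\mathcal S=\{\iota_hS\iota_u:h\in H,\ u\in G\}$. By \eqref{diff}, $D_k$ is bounded on $\mathcal S$. A linear map $\p_k\to\q_k$ is determined by its composition with $\exp$. So pointwise convergence within $\mathcal S$ implies convergence of each $D_k$.

\begin{lemma}\label{lift}
Let $T$ be adapted, and suppose there are $T_n\in\mathcal S$ with $D_kT_n\to D_kT$ for all $k$. If $e_n\in G_0$, $d(e_{n-1},e_n)\to0$, and $(T(e_n))$ converges, then $(e_n)$ converges.
\end{lemma}

\begin{proof}
Fix $j$. A thread in $\prod_k\ker D_kS$ defines a one-parameter subgroup of $\ker S$, so it is zero. By (ML), $\ker D_kS\subseteq\ker dp_{jk}$ for some $k\ge j$. Hence there is a constant $c$ with
$$|dp_{jk}\xi|\le c\,|D_kS\,\xi|\qquad(\xi\in\p_k).$$
By \eqref{diff}, the same inequality holds for every member of $\mathcal S$, and hence for $T$.

Let $Z$ be the identity component of the kernel of the map $(P_k)_0\to Q_k$ induced by $T$. The inequality gives $Z\subseteq\ker p_{jk}$. The induced map on the Lie group $(P_k)_0/Z$ has discrete kernel. So for every small $r>0$ it is bounded away from $1$ on the compact set $\{g:r\le|g|\le2r\}$.

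Let $\bar e_n$ be the image of $e_n$ in $(P_k)_0/Z$. Suppose $(\bar e_n)$ is not Cauchy. Its steps tend to zero, so for some such $r$ there are arbitrarily large $m<n$ with $r\le|\bar e_m^{-1}\bar e_n|\le2r$. This contradicts the convergence of $(T(e_n))$. Hence $(p_j(e_n))$ converges. As $j$ was arbitrary, $(e_n)$ converges.
\end{proof}

The extension of $G/G_0$ by $G_0$ need not split. The substitute is a section that is locally constant in every Lie quotient, together with elements of $H$ that imitate its action on $G_0$. Imitating conjugations with summable errors is an idea from \cite[Section 2]{Zh}, where $G/G_0$ is discrete.

\begin{lemma}\label{section}
There are Borel maps $s:G\to G$ and $\sigma_n:G\to H$ ($n\in\omega$) such that:
\begin{enumerate}
\item[(a)] $s(u)^{-1}u\in G_0$ for all $u$;
\item[(b)] for all $k$ and $n$, the maps $p_ks$ and $q_k\sigma_n$ are constant on each coset of $\widetilde K_k$;
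\item[(c)] $\|D_k(\iota_{\sigma_n(u)}S)-D_k(S\iota_{s(u)})\|\le2^{-n}$ for all $u$ and all $k\le n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\widetilde K_i=K_i\widetilde K_{i+1}$, we can choose a countable transversal $R_i\subseteq K_i$ for $\widetilde K_i/\widetilde K_{i+1}$. For $u\in G$ there are unique $t_i(u)\in R_i$ such that $u\in t_0(u)\cdots t_i(u)\widetilde K_{i+1}$ for all $i$. The element $t_i(u)$ depends only on $u\widetilde K_{i+1}$. The product
$$s(u)=t_0(u)t_1(u)t_2(u)\cdots$$
converges, since $t_i(u)\in K_i$. It satisfies (a), and $p_ks(u)=p_k(t_0(u)\cdots t_{k-1}(u))$.

\begin{claim}\label{small}
If $t\in K_i$ and $n>i$, then $D_n(S\iota_t)$ lies in the closure of $\{D_n(\iota_hS):h\in L_i\}$.
\end{claim}

\begin{proof}
Put $D=D_nS$ and $D'=D_n(S\iota_t)$. By \eqref{level}, $D'$ is a limit of maps $\Ad(q_nw)D$ with $w\in\widetilde L_i$.

Let $\m=\ker dq_{in}$ be the Lie algebra of $q_n(L_i)$. Both $\m$ and $\m^\perp$ are invariant under $\Ad(Q_n)$, so they are commuting ideals. Hence for $w\in\widetilde L_i$ we can write $q_n(w)=q_n(h)c$, where $h\in L_i$ and $c$ lies in the analytic subgroup with Lie algebra $\m^\perp$. Then $\Ad(q_nh)=\Ad(q_nw)$ on $\m$. Also $\Ad(q_nh)$ is the identity modulo $\m$, so it is the identity on $\m^\perp$.

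Since $p_i(t)=1$, \eqref{diff} gives $dq_{in}D'=dq_{in}D$. So $D$ and $D'$ have the same $\m^\perp$-component. Therefore $\Ad(q_nh)D-D'$ is the $\m$-component of $\Ad(q_nw)D-D'$, and its norm is no larger.
\end{proof}

By Claim~\ref{small}, \eqref{diff} and the surjectivity of $dp_{kn}$, for $i<n$ and $t\in R_i$ we can choose $\tau_{n,i}(t)\in L_i$ with
$$\|D_k(\iota_{\tau_{n,i}(t)}S)-D_k(S\iota_t)\|\le2^{-n}/n\qquad(k\le n).$$
Put $\sigma_0=1$ and $\sigma_n(u)=\tau_{n,0}(t_0(u))\cdots\tau_{n,n-1}(t_{n-1}(u))$. The map $q_k$ kills the factors with $i\ge k$, which gives (b). For (c), move $D_kS$ past the $n$ factors one at a time. The adjoint maps are isometries, so each move costs at most $2^{-n}/n$.
\end{proof}

For a TSI group $G$, let $xE(G;0)y$ mean that $d(x(n),y(n))\to0$. We use the following result, restated for $E$ by means of \cite[Proposition 2.2]{DZlca}.

\begin{lemma}[{\cite[Lemma 2.9]{DZtsi}}]\label{absorb}
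Let $G,H$ be TSI Polish groups such that $[0,1]$ embeds into $H$. If $E(G)\le_BE(H)\times E(G;0)$, then $E(G)\le_BE(H)$.
\end{lemma}

\begin{theorem}\label{suff}
Let $G,H$ be TSI pro-Lie Polish groups such that $G$ is not non-archimedean. If some continuous homomorphism $S:G_0\to H_0$ has non-archimedean kernel and respects conjugation, then $E(G)\le_BE(H)$.
\end{theorem}

\begin{proof}
The image under $S$ of a nontrivial one-parameter subgroup is nontrivial, so $[0,1]$ embeds into $H$. By Lemma~\ref{absorb}, it suffices to reduce $E(G)$ to $E(H)\times E(G;0)$.

For $x\in G^\omega$, put $u_x(0)=x(0)$ and $u_x(n)=x(n-1)^{-1}x(n)$ for $n>0$. Define
\begin{gather*}
a_x(n)=s(u_x(0))\cdots s(u_x(n)),\qquad b_x(n)=\sigma_0(u_x(0))\cdots\sigma_n(u_x(n)),\\
\Theta(x)(n)=b_x(n)\,S\big(a_x(n)^{-1}x(n)\big).
\end{gather*}
The argument of $S$ lies in $G_0$ by Lemma~\ref{section}(a). We show that the Borel map $x\mapsto(\Theta(x),u_x)$ is a reduction.

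Fix $x,y$ and put $g_n=x(n)y(n)^{-1}$. By invariance, $d(g_{n-1},g_n)=d(u_x(n),u_y(n))$. So $xE(G)y$ implies $u_xE(G;0)u_y$. It remains to assume $u_xE(G;0)u_y$ and prove that $xE(G)y\Leftrightarrow\Theta(x)E(H)\Theta(y)$.

For each $k$, the elements $u_x(n)$ and $u_y(n)$ eventually lie in the same coset of $\widetilde K_k$. By Lemma~\ref{section}(b), $p_k(a_x(n)a_y(n)^{-1})$ and $q_k(b_x(n)b_y(n)^{-1})$ are eventually constant. Thus
\begin{equation}\label{ab}
a_xa_y^{-1}\in c(G),\qquad b_xb_y^{-1}\in c(H).
\end{equation}
Put
$$e_n=a_y(n)a_x(n)^{-1}g_n\in G_0,\qquad T_n=\iota_{b_y(n)}S\iota_{a_y(n)}^{-1}\in\mathcal S.$$
Then $d(e_{n-1},e_n)\to0$, and direct substitution gives
$$\Theta(x)(n)\Theta(y)(n)^{-1}=b_x(n)b_y(n)^{-1}\,T_n(e_n).$$
By \eqref{ab}, we must show that $(e_n)$ converges iff $(T_n(e_n))$ converges.

By Lemma~\ref{section}(c) and \eqref{diff}, $\|D_kT_n-D_kT_{n-1}\|\le2^{-n}$ for $n>k$. So by \eqref{lip}, the $T_n$ converge to an adapted homomorphism $T$, with $\|D_kT-D_kT_n\|\le2^{-n}$ for $n\ge k$. Since the steps of $(e_n)$ tend to zero, $|p_k(e_n)|=O(n)$ for each $k$. Using \eqref{lip} again,
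$$d(q_kT_n(e_n),q_kT(e_n))=O(n2^{-n})\to0.$$
Hence $(T_n(e_n))$ converges iff $(T(e_n))$ converges. By Lemma~\ref{lift} and the continuity of $T$, this holds iff $(e_n)$ converges.
\end{proof}

\section{The Rigid Theorem}

It remains to recover the pro-Lie structure of $G$ from a reduction.

\begin{theorem}\label{down}
Let $G$ be a Polish group and $H$ a TSI pro-Lie Polish group. If $E(G)\le_BE(H)$, then $G$ is TSI and pro-Lie.
\end{theorem}

\begin{proof}
By \cite[Theorem 1.2]{DZtsi}, $G$ is TSI. Apply Section 2 with $H'=H$ and the Lie quotients $Q_k=H/L_k$, using two-sided invariant metrics throughout. We obtain homomorphisms $\psi_k:U_k\to Q_k$ satisfying Lemma~\ref{chain}.

A {\it $\delta$-chain} is a finite sequence $1=g_0,\dots,g_p$ in $G$ with $d(g_{j-1},g_j)<\delta$. A {\it $\delta$-path} is a step function $c:[0,1]\to G$ whose successive values form a $\delta$-chain. For small $\delta$ these lie in $U_k$. Let $\fc_k$ be the set of $\xi\in\q_k$ such that, for every small $\delta$, some $\delta$-path $c$ satisfies
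$$d(\psi_k(c(t)),\exp t\xi)<\delta\qquad(0\le t\le1).$$
The next claim follows the usual proof of Cartan's closed subgroup theorem.

\begin{claim}\label{cartan}
$\fc_k$ is a linear subspace, and $\psi_k(v)\in\exp\fc_k$ for all $v$ near $1$.
\end{claim}

\begin{proof}
Call $h\in Q_k$ {\it $\delta$-reachable} if it is a limit of elements $\psi_k(g_p)$, where $g_0,\dots,g_p$ is a $\delta$-chain with all $|\psi_k(g_j)|<\delta$. We record three facts.
\begin{enumerate}
\item[(i)] If $h,h'$ are $\delta$-reachable, then $h^{-1}$ and $hh'$ are $2\delta$-reachable.
\item[(ii)] If $\xi\in\fc_k$, $0\le t\le1$, and $|\exp t'\xi|<\delta/2$ for $0\le t'\le t$, then $\exp t\xi$ is $\delta$-reachable.
\item[(iii)] Suppose $Y_i\to0$ and $n_iY_i\to\xi$, where the $n_i$ are positive integers. If $\exp Y_i$ is $\delta_i$-reachable and $\delta_i\to0$, then $\xi\in\fc_k$.
\end{enumerate}
For (i), invert and concatenate chains. For (ii), take initial segments of paths. For (iii), choose a witnessing chain with $d(\psi_k(g_p),\exp Y_i)<\delta_i/n_i$. For $m<n_i$, let $c$ run through $g_p^mg_0,\dots,g_p^mg_p$ on the interval $[m/n_i,(m+1)/n_i]$. On this interval $\psi_k(c(t))$ is within $2\delta_i$ of $\exp mY_i$. The distance from $\exp mY_i$ to $\exp t\xi$ tends to zero uniformly as $i\to\infty$.

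Let $\xi,\eta\in\fc_k$ and $a,b\in\R$. For large $n$, write $\exp(a\xi/n)\exp(b\eta/n)=\exp Y_n$ with $Y_n\to0$. Then $nY_n\to a\xi+b\eta$, so (i)--(iii) give $a\xi+b\eta\in\fc_k$.

If the second assertion fails, there are $v_i\to1$ with $\psi_k(v_i)=\exp Y_i\exp X_i$, where $X_i\in\fc_k$, $0\ne Y_i\in\fc_k^\perp$, and $X_i,Y_i\to0$. By (i) and (ii), $\exp Y_i$ is $\delta_i$-reachable for some $\delta_i\to0$. By (iii), a cluster point of $\lceil1/|Y_i|\rceil Y_i$ is a unit vector in $\fc_k\cap\fc_k^\perp$. This is absurd.
\end{proof}

Clearly $dq_{kl}(\fc_l)\subseteq\fc_k$. Let $\fe_k$ be the space of $k$-th terms of threads in $\prod_l\fc_l$. By (ML), $\fe_k=dq_{kl}(\fc_l)$ for some $l$. So Claim~\ref{cartan} at level $l$ gives $\psi_k(v)\in\exp\fe_k$ for all $v$ near $1$.

\begin{claim}\label{onto}
$\exp\fe_k\subseteq\psi_k(U)$ for every open subgroup $U\subseteq U_k$.
\end{claim}

\begin{proof}
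Let $(\xi_l)$ be a thread in $\prod_l\fc_l$. Choose $\delta_i\to0$ and $\delta_i$-paths $c_i$ such that, for every $l$, $\psi_l(c_i(t))\to\exp t\xi_l$ uniformly in $t$. Then $c_ic_j^{-1}$ is a $(\delta_i+\delta_j)$-path. For every $l$, its image under $\psi_l$ tends uniformly to $1$ as $i,j\to\infty$. By Lemma~\ref{chain}, $(c_i(1))$ is Cauchy. Its terms are eventually in $U$, so its limit $g$ is in $U$. Moreover $\psi_k(g)=\exp\xi_k$.
\end{proof}

Given $\delta>0$, take $k$ and $V$ from Lemma~\ref{chain}. Shrink $V$ to an open ball with $\psi_k(V)\subseteq\exp\fe_k$, and put $U=\langle V\rangle$. By Claim~\ref{onto}, $\psi_k(U)=\langle\exp\fe_k\rangle$. This group is arcwise connected, so it is an analytic subgroup $R$ of $Q_k$ \cite{Ya}. Give $R$ its Lie topology. By the closed graph and open mapping theorems for Polish groups, $\psi_k:U\to R$ is continuous and open.

The group $K=\langle V\cap\ker\psi_k\rangle$ is normal in $U$ and open in $U\cap\ker\psi_k$. Hence it is closed, and $U/K$ is locally isomorphic to $R$, so $U/K$ is a Lie group. By Lemma~\ref{chain}, $K$ lies in the closed $\delta$-ball.

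To obtain normality in $G$, choose a closed ball $B\subseteq V$ about $1$ such that $\psi_k$ kills every subgroup contained in $B$. Repeat the construction to get an open subgroup $U'$ and a closed normal subgroup $K'\subseteq B$ of $U'$ with $U'/K'$ Lie. Every conjugate of $K'$ lies in $B$, hence in $V\cap\ker\psi_k\subseteq K$. So the closed normal subgroup $K''$ of $G$ generated by $K'$ lies in $K$. The group $G/K''$ has an open subgroup that is a quotient of $U'/K'$, so it is Lie. As $\delta$ was arbitrary, $G$ is pro-Lie.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}]
Combine Theorems~\ref{admissible}, \ref{suff} and~\ref{down}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lca}]
Necessity follows from Theorem~\ref{nec}. Conversely, given $S$, let $H^*$ be the closure of $S(G_0)$. Both $G$ and $H^*$ are locally compact abelian, hence TSI and pro-Lie. Theorem~\ref{suff} gives $E(G)\le_BE(H^*)$, and $E(H^*)\le_BE(H)$ by inclusion. Taking $H=G_0$ and $S={\rm id}$, we get $E(G)\le_BE(G_0)$. The reverse reduction is again the inclusion.
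\end{proof}

\begin{remark}\label{nonarch}
By \cite[Theorem 3.5]{DZ}, $E(G)\sim_BE_0$ for nontrivial countable $G$, and $E(G)\sim_BE_0^\omega$ for uncountable TSI non-archimedean $G$. Also $E_0^\omega\le_BE(H)$ for every uncountable $H$. Let $G$ be nontrivial and non-archimedean, and let $H$ be nontrivial and TSI. Since $E_0<_BE_0^\omega$, these facts and \cite[Theorem 1.2]{DZtsi} show that $E(G)\le_BE(H)$ iff $G$ is TSI and either $G$ is countable or $H$ is uncountable. In particular, the assumption on $G_0$ in Theorem~\ref{lca} is needed: take $G=\Z_2^\omega$ and $H=\Z$.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor}]
(1) One direction is Theorem~\ref{down}. Conversely, let $G$ be abelian and pro-Lie. Each $(P_k)_0$ has the form $\R^a\times\T^b$, which maps injectively into a torus. So there is an injective continuous homomorphism $G_0\to\T^\omega$. Now apply Theorem~\ref{suff} or Remark~\ref{nonarch}.

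(2) Suppose $E(G)<_BE(\R)$. By Theorem~\ref{down}, $G$ is TSI and pro-Lie. If $G$ were not non-archimedean, it would have a nontrivial one-parameter subgroup, and Theorem~\ref{suff} would give $E(\R)\le_BE(G)$. So $G$ is non-archimedean, and $E(G)\le_BE_0^\omega$ by Remark~\ref{nonarch}. The converse holds because $E_0^\omega<_BE(\R)$, by Remark~\ref{nonarch} and \cite[Theorem 1.3]{DZtsi}.

(3) If $E(G)\sim_BE(H)$, then by Theorem~\ref{nec} each of the two Lie algebras embeds in the other. So the Lie algebras are isomorphic, and hence so are the groups. The converse is trivial.
\end{proof}

\section{Counterexamples}

For non-TSI groups, single coordinates of a reduction impose further constraints. In the next lemma we use the notation of Section 2, with $S=S_x$.

\begin{lemma}\label{f}
Suppose $G$ and $H$ are connected Lie groups, and let $1\ne z\in G$. There is a continuous $f:G\to H$ with $f(1)=1$ and $f(z)\ne1$ that has the following property. For every $\varepsilon>0$ there is an open identity neighborhood $V$ in $G$ such that, for all $u,w,g\in G$,
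\begin{equation}\label{equi}
uwu^{-1}\in V\ \Longrightarrow\ |S(u)f(wg)f(g)^{-1}S(u)^{-1}|\le\varepsilon.
\end{equation}
\end{lemma}

\begin{proof}
Let $g^{(i)}$ be the sequence with $g$ at place $i$ and $1$ elsewhere. Choose $z_i\in\Gamma$ with $z_i\to z$. By Lemma~\ref{sep}, there are $\varepsilon_0>0$ and, for large $i$, integers $m_i$ with $|\alpha(z_i^{(i)},x)(m_i)|>\varepsilon_0$. By (A), $m_i\to\infty$. Put $f_i(g)=\alpha(g^{(i)},x)(m_i)$ for $g\in\Gamma$.

Given $\varepsilon$, take $V$ from (B). For large $i$ we have $d(f_i(vg),f_i(g))<\varepsilon$ for all $v\in\Gamma\cap V$ and $g\in\Gamma$. Now $\Gamma\cap V$ generates $\Gamma$, and $H$ is locally compact. So each sequence $(f_i(g))_i$ is relatively compact. Pass to a subsequence along which $f_i$ converges pointwise on $\Gamma$. The limit extends to a continuous $f:G\to H$, and $f(z)=\lim_if_i(z_i)\ne1$.

Let $u,w,g\in\Gamma$ with $v=uwu^{-1}\in V$, and put $y_i=g^{(i)}x$. For $i\ge N$ we have $u^{[N]}w^{(i)}=v^{(i)}u^{[N]}$, so
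$$\alpha(u^{[N]},w^{(i)}y_i)\,\alpha(w^{(i)},y_i)\,\alpha(u^{[N]},y_i)^{-1}=\alpha(v^{(i)},u^{[N]}y_i).$$
For large $N$, the right side has norm less than $\varepsilon$ by (B). Evaluate at $m_i$ and let $i\to\infty$. By (A),
$$|\beta(u^{[N]},x)\,f(wg)f(g)^{-1}\,\beta(u^{[N]},x)^{-1}|\le\varepsilon.$$
Letting $N\to\infty$ gives \eqref{equi} on $\Gamma$. It extends to $G$ by continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{heis}]
Write $a\wedge a'=\det(a,a')$ for $a,a'\in\R^2$. We may take $G=\R^2\times\R$ with
$$(a,s)(a',s')=(a+a',\,s+s'+\tfrac12a\wedge a'),$$
and $Z=\{0\}\times\Z$. Let $\pi:G\to G/Z$ be the quotient map, and suppose $E(G)\le_BE(G/Z)$.

The homomorphism $S$ has discrete kernel, so $S=\pi\Phi$ for an automorphism $\Phi$ of $G$. Apply Lemma~\ref{f} with $z=\Phi^{-1}(0,1)$, and replace $f$ by $f\Phi^{-1}$. Then $f(0,1)\ne1$, and \eqref{equi} holds with $\pi$ in place of $S$. Lift $f$ to a continuous map $F=(F_1,F_2):G\to G$ with $F(1)=1$.

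Let $B_\varepsilon=\{(a,s):|a|,|s|<\varepsilon\}$. For each $\varepsilon<1/2$ there is $\delta>0$ such that
$$uwu^{-1}\in B_\delta\ \Longrightarrow\ uF(wg)F(g)^{-1}u^{-1}\in B_\varepsilon.$$
Indeed, \eqref{equi} puts this element in $B_\varepsilon Z$. For fixed $u$ and $g$, it depends continuously on $uwu^{-1}$ in the connected set $B_\delta$, and it equals $1$ when $w=1$.

Let $w=(a,s)$ with $0<|a|<\delta$, and write $F(wg)F(g)^{-1}=(a^*,s^*)$. If $u=(r,0)$ and $r\wedge a=-s$, then $uwu^{-1}=(a,0)\in B_\delta$. So $|s^*+r\wedge a^*|<\varepsilon$ for all $r$ on a line parallel to $a$. Hence, for some real $\kappa=\kappa(w,g)$,
\begin{equation}\label{kappa}
F_1(wg)-F_1(g)=a^*=\kappa a,\qquad|s^*-\kappa s|<\varepsilon.
\end{equation}

Let $a\to0$ along two independent directions. Then $F_1((0,s)g)-F_1(g)$ is parallel to both, so it is zero. Thus $F_1$ is a map of the plane that multiplies each short displacement by a scalar. The three sides of a small nondegenerate triangle must have the same scalar. It follows that $\kappa$ is constant and $F_1(a,s)=\kappa a$.

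Write $F_2(a,s)=\kappa s+\rho(a,s)$. For $g=(a',s')$, the inequality in \eqref{kappa} becomes
\begin{equation}\label{area}
\big|\rho(wg)-\rho(g)+\tfrac12(\kappa-\kappa^2)\,a\wedge a'\big|<\varepsilon.
\end{equation}
Letting $a\to0$ and then $\varepsilon\to0$ shows that $\rho$ does not depend on its second argument.

Now fix $\varepsilon$, and sum \eqref{area} over $O(n)$ short steps around a square of side $n$. The $\rho$-terms cancel, and the terms $\frac12a\wedge a'$ add up to $\pm n^2$. So $|\kappa-\kappa^2|n^2=O(n)$, which gives $\kappa\in\{0,1\}$. But then $F(0,1)=(0,\kappa)\in Z$, so $f(0,1)=1$. This is a contradiction.
\end{proof}

\begin{example}\label{C2}
Condition (C2) cannot be dropped from the Rigid Theorem. Let $G={\rm O}(2)^\omega$. Let $H=(\bigoplus_\omega\Z_2)\ltimes\T^\omega$, where the first factor is discrete and acts by coordinatewise inversion. Both groups are locally compact and TSI, and the identity map of $G_0=\T^\omega=H_0$ satisfies (C1).

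Suppose $S:G_0\to H_0$ satisfies (C2). Taking $W=H_0$, we get $S\iota_u=S$ for all $u$ in some open subgroup of $G$. This subgroup contains a reflection in the $j$-th coordinate for large $j$. So $S$ kills the $j$-th circle, and $\ker S$ is not non-archimedean. Hence $E(G)\not\le_BE(H)$.
\end{example}

\begin{example}
Theorem~\ref{nec} needs some hypothesis on $H$, even for abelian groups. The Polish group
$$H=\{z\in c(\R):\forall n\,(z(n)\in2^{-n}\Z)\}$$
is totally disconnected. For $x\in\R^\omega$, put $x'(n)=2^{-n}\lfloor2^nx(n)\rfloor$, and define $\theta(x)\in H^\omega$ by $\theta(x)(m)(n)=x'(\min\{m,n\})$. Then $\theta(x)-\theta(y)$ is Cauchy in $H$ iff $x'-y'$ is Cauchy in $\R$, which holds iff $x-y$ converges. So $E(\R)\le_BE(H)$, although $H_0$ is trivial.
\end{example}

\begin{question}
Is there an algebraic criterion for $E(G)\le_BE(H)$ that is valid for all connected Lie groups $G$ and $H$?
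\end{question}

\end{document}
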